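\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title[Warning's theorem for Fano varieties]
{Warning's theorem for Fano varieties and a converse to the rational point formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\begin{abstract}
We extend Warning's lower bound on the number of rational points to all Fano varieties over a finite field,
with an optimal exponent.
The exponent cannot depend on the index alone: in every index,
each positive integer allowed by Esnault's congruence is the number of rational points
of a smooth Fano variety of Picard number one.
\end{abstract}

\maketitle

\tableofcontents

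\section{Introduction}
Let $k$ be the field with $q$ elements, and let $X \subset \mathbb{P}^n$ be a hypersurface of degree $d \le n$ over $k$.
There are two classical statements on $X(k)$.
The first is the congruence $\# X(k) \equiv 1 \pmod q$ \cite{War35, Ax64, Kat71}.
The second, known as Warning's second theorem \cite{War35}, is the inequality
\begin{equation}\label{eq:warning}
\# X(k) \ge 1 + q + \cdots + q^{r-1}, \qquad r := n+1-d.
\end{equation}
Both can be stated without reference to the equation of $X$, because $-K_X = \mathcal{O}_X(r)$.

The congruence is now understood to be a property of Fano varieties.
It was proved for smooth Fano varieties in \cite{Esn03} and for their degenerations with smooth total space in \cite{FR05}.
In dimension three and characteristic $p>5$, it was extended to singular Fano varieties and
to non-klt loci of log Fano pairs in \cite{GNT19, NT20, Nak19}.
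Apart from the existence of one point, these results give no lower bound.
In this paper we ask whether \eqref{eq:warning} is also a property of Fano varieties,
and more generally whether a large index imposes any condition on $\# X(k)$ beyond the congruence.

Our main theorem says that it imposes none.

\begin{thm}[{$=$ Theorem \ref{thm:converse}}]\label{thm:main1}
Let $r$ and $m$ be positive integers, and let $Z$ be a projective $k$-scheme, possibly empty.
Then there exists a smooth Fano variety $X$ over $k$ with
$\operatorname{Pic}(X_{\overline{k}}) = \mathbb{Z} H$ and $-K_X \sim rH$ such that
\[
\# X(\mathbb{F}_{q^e}) = 1 + q^e \cdot \# Z(\mathbb{F}_{q^e})
\]
holds for every divisor $e$ of $m$.
In particular, the values of $\# X(k)$ on smooth Fano varieties of index $r$ are exactly
$1,\ 1+q,\ 1+2q, \ldots$.
\end{thm}

\noindent
Taking $Z = \emptyset$, we get smooth Fano varieties of every index with a single rational point, over every finite field.
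The closest earlier examples that we know are in index one.
They are Swinnerton-Dyer's cubic surface over $\mathbb{F}_2$ (\cite{SD81}, see also \cite{Kol02})
and the singular hypersurfaces defined by norm forms.
The Ax--Katz theorem refines the congruence modulo higher powers of $q$ for hypersurfaces of small degree (see \cite{BE02}).
Theorem \ref{thm:main1} shows that no refinement of this kind follows from the index alone.

The inequality \eqref{eq:warning} fails because $H$ and its first multiples may have a common rational base point.
For an ample Cartier divisor $H$, let $\beta(X,H)$ be the smallest positive integer $\beta$ such that
the global sections of $H, 2H, \ldots, \beta H$ have no common zero in $X(k)$.
Once the index is divided by this number, Warning's theorem holds for all Fano varieties.

\begin{thm}[{$=$ Theorem \ref{thm:fano}}]\label{thm:main2}
Let $X$ be a smooth Fano variety over $k$ with $-K_X \sim rH$, where $H$ is an ample Cartier divisor.
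Then
\[
\# X(k) \ge \frac{q^{r/\beta(X,H)} - 1}{q-1}.
\]
In particular, \eqref{eq:warning} holds if $|H|$ has no $k$-rational base point.
\end{thm}

\noindent
We prove this for Cohen--Macaulay schemes that satisfy the congruence (Theorem \ref{thm:warning}).
It therefore applies to the Cohen--Macaulay ones among the log canonical threefolds of \cite{Nak19} (Remark \ref{rmk:lc}).

Suppose that $X$ has as many rational points as $\mathbb{P}^s$.
Then Theorem \ref{thm:main2} says that $r / \beta(X,H) \le s+1$.
This cannot be improved, even for large $r$.

\begin{thm}[{$=$ Theorem \ref{thm:sharp}}]\label{thm:main3}
For every $s \ge 0$, there exist smooth Fano varieties $X_1, X_2, \ldots$ over $k$
with $\operatorname{Pic}((X_i)_{\overline{k}}) = \mathbb{Z} H_i$ and $-K_{X_i} \sim r_i H_i$ such that
\[
\# X_i(k) = \# \mathbb{P}^s(k), \qquad r_i \to \infty, \qquad \frac{r_i}{\beta(X_i, H_i)} \to s+1.
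\]
\end{thm}

Theorem \ref{thm:main2} follows from the coherent trace formula \cite{Ful78}
and the standard estimate for the minimum distance of Reed--Muller codes.
The varieties in Theorems \ref{thm:main1} and \ref{thm:main3} are weighted hypersurfaces in the sense of \cite{Mor75}.
A variable of large weight contributes its full weight to the index.
On the other hand, the identity $t^q = t$ allows us to make it behave on rational points like an ordinary variable.
Combining this with norm forms, we obtain an equation with the required zeros (Proposition \ref{prop:equation}).
It remains to make the hypersurface smooth without changing its points of small degree.
Poonen's Bertini theorem \cite{Poo04} does not apply here,
since the Fano condition forces the dimension to grow as fast as the degree.
We use his idea of decoupling the partial derivatives by $p$-th powers,
and we sort the closed points by their Hilbert functions instead of their degrees (Proposition \ref{prop:bertini}).

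Our results have two limitations.
We prove no new vanishing theorem, so the congruences of \cite{Nak19} are not extended here to higher dimension.
Moreover, our converse to the congruence is complete only for the single number $\# X(k)$.
We do not determine all the sequences $(\# X(\mathbb{F}_{q^e}))_{e \mid m}$ that occur.

\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item
Throughout, $k$ is the finite field with $q$ elements and $p$ is its characteristic.
We write $k_e$ for its extension of degree $e$.

\item
A \textit{smooth Fano variety} over $k$ is a smooth, projective and geometrically connected $k$-scheme $X$
of positive dimension with $-K_X$ ample.
Its \textit{index} is the largest integer dividing $-K_X$ in $\operatorname{Pic}(X_{\overline{k}})$.

\item
The \textit{degree} of a closed point $P$ is $[\kappa(P) : k]$.
The \textit{degree} of an irreducible closed subset of $\mathbb{A}^N_k$ is the degree of its closure in $\mathbb{P}^N_k$
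with the reduced structure.

\item
For $c \ge 1$, we fix a basis $\omega_1 = 1, \omega_2, \ldots, \omega_c$ of $k_c$ over $k$ and
define the \textit{norm form}
$\mathrm{Nm}_c(u_1, \ldots, u_c) := \mathrm{N}_{k_c/k}(\sum u_i \omega_i)$.
It has degree $c$, and $\mathrm{Nm}_c(u, 0, \ldots, 0) = u^c$.
If $c$ and $m$ are coprime, then $k_c \otimes_k k_m$ is a field, and so
$\mathrm{Nm}_c$ has only the trivial zero over $k_m$.
\end{itemize}

\subsection{Results on rational points}

We use the following two theorems.

\begin{thm}[{\cite{Esn03}}]\label{thm:esnault}
If $X$ is a smooth Fano variety over $k$, then $\# X(k) \equiv 1 \pmod q$.
\end{thm}

\begin{thm}[{\cite{Ful78}}]\label{thm:trace}
Let $X$ be a projective $k$-scheme and let $\mathcal{M}$ be a coherent sheaf on $X$.
Let $\varphi \colon \mathcal{M} \to \mathcal{M}$ be an additive map with
$\varphi(fu) = f^q \varphi(u)$ for local sections $f$ of $\mathcal{O}_X$ and $u$ of $\mathcal{M}$.
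Then the following equality holds in $k$:
\[
\sum_{x \in X(k)} \operatorname{tr} \bigl( \varphi \mid \mathcal{M} \otimes \kappa(x) \bigr)
= \sum_i (-1)^i \operatorname{tr} \bigl( \varphi \mid H^i(X, \mathcal{M}) \bigr).
\]
\end{thm}

\subsection{Weighted hypersurfaces}\label{subsection:weighted}

Let $a \ge 3$ and $s \ge 0$.
Let $w_0 < w_1 < \cdots < w_{s+1}$ be pairwise coprime integers that are larger than one and prime to $p$,
and set $d := w_0 w_1 \cdots w_{s+1}$.
We grade the ring
\[
S := k[x_1, \ldots, x_a, y_0, \ldots, y_{s+1}]
\]
by $\deg x_i = 1$ and $\deg y_j = w_j$.
The open subset $U_i := \{ x_i \ne 0 \}$ of $\operatorname{Proj} S$ is an affine space of dimension $N := a+s+1$.
Its coordinates are $x_l/x_i$ for $l \ne i$ and $y_j / x_i^{w_j}$ for $0 \le j \le s+1$.

\begin{defi}
We call $F \in S_d$ \textit{admissible} if
$F - \sum_j y_j^{d/w_j}$ belongs to the ideal $(x_1, \ldots, x_a)$.
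In this case we set $X_F := \operatorname{Proj} S/(F)$.
\end{defi}

The next lemma is standard (cf.\ \cite{Mor75}).

\begin{lem}\label{lem:weighted}
Let $F$ be admissible, and set $r := a + \sum_j w_j - d$.
\begin{enumerate}
\item For every $e \ge 1$, the number of zeros of $F$ in $k_e^{N+1}$ is $1 + (q^e - 1) \cdot \# X_F(k_e)$.

\item Suppose that $r > 0$ and that $X_F \cap U_i$ is smooth for each $i$.
Then $X_F$ is a smooth Fano variety.
Moreover, $\mathcal{O}_{X_F}(1)$ is an ample line bundle that generates $\operatorname{Pic}((X_F)_{\overline{k}})$, and
$\omega_{X_F} \simeq \mathcal{O}_{X_F}(-r)$.
\end{enumerate}
\end{lem}

\begin{proof}
At a point of $X_F$ where all the $x_i$ vanish, at least two of the $y_j$ are non-zero, and their weights are coprime.
Hence some Laurent monomial of degree one is invertible near each point of $X_F$.
It follows that $\mathbb{A}^{N+1} \setminus \{ 0 \} \to \operatorname{Proj} S$ is a Zariski locally trivial
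$\mathbb{G}_m$-bundle over a neighborhood of $X_F$. This proves (1).
It also shows that on this neighborhood $\operatorname{Proj} S$ is smooth,
$\mathcal{O}(1)$ is invertible, and the canonical sheaf is $\mathcal{O}(-a - \sum_j w_j)$.

We prove (2).
Where all the $x_i$ vanish, we have $\partial F / \partial y_j = (d/w_j) y_j^{d/w_j - 1}$.
Since $p \nmid d$, the hypersurface $X_F$ is smooth there, and hence it is smooth everywhere.
The formula for $\omega_{X_F}$ follows by adjunction.

The ring $R := S/(F) \otimes_k \overline{k}$ is a hypersurface of dimension $N \ge 4$, regular away from the vertex.
It is therefore a normal graded domain, and $X_F$ is geometrically connected.
A complete intersection local ring that is regular in codimension at most three is factorial
\cite[XI, Corollaire 3.14]{SGA2}.
We apply this at the vertex. Since $R$ is positively graded, every homogeneous prime ideal of height one is principal.
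Thus each prime divisor on $(X_F)_{\overline{k}}$ belongs to $|\mathcal{O}(j)|$ for some $j$.
\end{proof}

\section{Lower bound for the number of rational points}

Let $X$ be a projective $k$-scheme and let $H$ be an ample Cartier divisor on $X$.
We denote by $C(X,H)$ the finite set consisting of a vertex $o$ and the pairs $(x, \xi)$,
where $x \in X(k)$ and $\xi$ is a non-zero element of $\mathcal{O}_X(-H) \otimes \kappa(x)$.
Thus
\[
\# C(X,H) = 1 + (q-1) \cdot \# X(k).
\]
For $i > 0$, we regard $\sigma \in H^0(X, \mathcal{O}_X(iH))$ as a $k$-valued function on $C(X,H)$ by setting
$\sigma(x, \xi) := \langle \sigma(x), \xi^{\otimes i} \rangle$ and $\sigma(o) := 0$.

\begin{lem}\label{lem:sum}
Suppose that $X$ is Cohen--Macaulay of pure dimension $n$.
Let $r$ be a positive integer such that $H^0(X, \omega_X(jH)) = 0$ for $0 < j < r$.
Then for $0 < i < r(q-1)$ and $\sigma \in H^0(X, \mathcal{O}_X(iH))$,
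the sum of the values of $\sigma$ on $C(X,H)$ is zero.
\end{lem}

\begin{proof}
If $q-1$ does not divide $i$, then the sum over each $k^{\times}$-orbit is zero.
So we may assume that $i = j(q-1)$ with $0 < j < r$.
Then $\sigma(x, \xi)$ does not depend on $\xi$. We call this value $\sigma_x$.
It is enough to show that $\sum_{x \in X(k)} \sigma_x = 0$.

Set $\mathcal{M} := \mathcal{O}_X(-jH)$ and $\varphi(u) := \sigma u^q$.
The map $\varphi$ acts on $\mathcal{M} \otimes \kappa(x)$ as multiplication by $\sigma_x$.
By Theorem \ref{thm:trace}, it suffices to show that $\varphi$ is nilpotent on each $H^l(X, \mathcal{M})$.

For $l = n$, this space is dual to $H^0(X, \omega_X(jH)) = 0$.
For $l < n$, the iterate $\varphi^e$ factors through $H^l(X, \mathcal{O}_X(-jq^eH))$.
This space vanishes for $e \gg 0$ by Serre duality and Serre vanishing.
\end{proof}

The following lemma is a form of the minimum distance bound for Reed--Muller codes \cite{KLP68}.

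\begin{lem}\label{lem:isolate}
Let $\Sigma \subset k^M$ be a non-empty subset.
Then some polynomial of degree at most $(q-1) \log_q \# \Sigma$ is non-zero at exactly one point of $\Sigma$.
\end{lem}

\begin{proof}
We use induction on $\# \Sigma$. If $\# \Sigma = 1$, we take the constant $1$.
Otherwise, some coordinate takes exactly $v+1$ values on $\Sigma$, where $1 \le v \le q-1$.
Let $\Sigma' \subset \Sigma$ be a smallest non-empty fiber of this coordinate,
so that $\# \Sigma' \le \# \Sigma / (v+1)$.
There is a polynomial of degree $v$ that vanishes on $\Sigma \setminus \Sigma'$ and at no point of $\Sigma'$.
We multiply it by the polynomial given by the induction hypothesis for $\Sigma'$.
The product has the required degree, because $v \le (q-1) \log_q (v+1)$ by the concavity of the logarithm.
\end{proof}

\begin{thm}\label{thm:warning}
Let $X$ be a projective Cohen--Macaulay $k$-scheme of pure dimension with $\# X(k) \equiv 1 \pmod p$.
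Let $H$ be an ample Cartier divisor, and let $r$ be a positive integer such that
$H^0(X, \omega_X(jH)) = 0$ for $0 < j < r$.
Then
\[
1 + (q-1) \cdot \# X(k) \ge q^{r/\beta(X,H)}.
\]
\end{thm}

\begin{proof}
Set $C := C(X,H)$ and $\beta := \beta(X,H)$.
Bases of the spaces $H^0(X, \mathcal{O}_X(iH))$ for $1 \le i \le \beta$ define a map $\pi \colon C \to k^M$.
Let $\Sigma$ be the set of points $z \in k^M$ such that $\# \pi^{-1}(z)$ is prime to $p$.
By the definition of $\beta$, we have $\pi^{-1}(0) = \{ o \}$, and so $\Sigma \ne \emptyset$.

Let $g$ be the polynomial given by Lemma \ref{lem:isolate}. Then
\[
\sum_{\gamma \in C} g(\pi(\gamma)) = \sum_{z \in \Sigma} \# \pi^{-1}(z) \cdot g(z) \ne 0.
\]
The function $g \circ \pi$ is the sum of a constant and of sections of $iH$ with $0 < i \le \beta \deg g$.
The constant contributes zero, since $\# C \equiv 0 \pmod p$.
Hence Lemma \ref{lem:sum} forces $\beta \deg g \ge r(q-1)$.
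We conclude that $\log_q \# C \ge \log_q \# \Sigma \ge r/\beta$.
\end{proof}

\begin{thm}\label{thm:fano}
Let $X$ be a smooth Fano variety over $k$ with $-K_X \sim rH$, where $H$ is an ample Cartier divisor.
Then
\[
\# X(k) \ge \frac{q^{r/\beta(X,H)} - 1}{q-1}.
\]
In particular, \eqref{eq:warning} holds if $|H|$ has no $k$-rational base point.
\end{thm}

\begin{proof}
For $j < r$, the divisor $K_X + jH$ is anti-ample, so it has no non-zero section.
Now we apply Theorems \ref{thm:esnault} and \ref{thm:warning}.
\end{proof}

\begin{rmk}\label{rmk:lc}
Suppose that $p > 5$.
Let $(X, \Delta)$ be a geometrically connected projective $\mathbb{Q}$-factorial log canonical pair of dimension three over $k$.
Assume that $-(K_X + \Delta) \equiv rH$ for a positive integer $r$ and an ample Cartier divisor $H$.
Then $H^i(X, W\mathcal{O}_{X, \mathbb{Q}}) = 0$ for $i > 0$ by \cite[Theorem 1.3]{Nak19},
and hence $\# X(k) \equiv 1 \pmod q$ by \cite[Proposition 6.9]{BBE07}.
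For $j < r$, the divisor $K_X + jH \equiv -\Delta - (r-j)H$ has no non-zero section.
Therefore the inequality of Theorem \ref{thm:warning} holds whenever $X$ is Cohen--Macaulay.
\end{rmk}

\section{Bertini theorem in large dimension}\label{section:bertini}

In this section we fix $m \ge 1$ and set $Q := q^m$.
We consider integers $c$, $N$ and $d$ with
\begin{equation}\label{eq:range}
c \le N \le d \le 2c^2,
\end{equation}
where $c$ is sufficiently large in terms of $q$ and $m$.
All implied constants depend only on $q$ and $m$. We set
\[
T := \lfloor (c-2)/p \rfloor - Q.
\]
Let $A := k[t_1, \ldots, t_N]$, and let $A_{\le j}$ be the space of polynomials of degree at most $j$.

\begin{defi}
Let $P$ be a closed point of $\mathbb{A}^N = \operatorname{Spec} A$.
\begin{enumerate}
\item We denote by $h_j(P)$ the $k$-dimension of the image of $A_{\le j} \to \kappa(P)$.

\item We call $P$ \textit{special} if its degree divides $m$.
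A non-special point $P$ is called \textit{small} if $h_T(P) = \deg P$, and \textit{large} otherwise.

\item We say that $f \in A$ is \textit{singular} at $P$ if $f$ and all its first partial derivatives vanish at $P$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:bertini}
Let $f$ be a random element of $A_{\le d}$.
Assume that its distribution is invariant under translation by every element of $A_{\le c-1}$ that vanishes on $k_m^N$.
Then the following hold.
\begin{enumerate}
\item For a special point $P$, the probability that $f$ is singular at $P$ is at most $q^{-N}$.
\item For a small point $P$ of degree $e$, the probability that $f$ is singular at $P$ is at most $q^{-e(N+1)}$.
\item The probability that $f$ is singular at some large point is at most $q^{-N}$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\theta_l := t_l^Q - t_l$ for $1 \le l \le N$.
These polynomials vanish on $k_m^N$, and their common zeros are the special points.

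We prove (1).
Without changing the distribution, we may replace $f$ by $f + \sum_l \lambda_l \theta_l$,
where the $\lambda_l \in k$ are uniform and independent of each other and of $f$.
This subtracts $\lambda_l$ from $\partial f / \partial t_l$.
For a given $f$, at most one choice of $(\lambda_l)$ makes all the partial derivatives vanish at $P$, and (1) follows.

For (2) and (3), we fix $l$ and set $\theta := \theta_l$.
Until the end of STEP 4, we only consider closed points $P$ with $\theta(P) \ne 0$.

\vspace{2mm}
\noindent
\textbf{STEP 1.}\
In this step, we decouple the equations as in \cite{Poo04} and prove (2).

Let $g_1, \ldots, g_{N+1} \in A_{\le T}$ be uniform and independent of each other and of $f$. The polynomial
\[
f' := f + \theta^p \left( t_1 g_1^p + \cdots + t_N g_N^p + g_{N+1}^p \right)
\]
has the same distribution as $f$, since $p(Q+T) + 1 \le c-1$.
So it is enough to prove the estimates for $f'$, with $f$ fixed.
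Its singular points are the common zeros of
\[
E_i := \frac{\partial f'}{\partial t_i} = \frac{\partial f}{\partial t_i} + (\theta g_i)^p \quad (1 \le i \le N),
\qquad E_{N+1} := f'.
\]
For each $1 \le i \le N+1$, the polynomial $E_i$ has degree at most $d$.
It is the sum of $(\theta g_i)^p$ and a polynomial determined by $g_1, \ldots, g_{i-1}$.
Therefore, once $g_1, \ldots, g_{i-1}$ are given, the condition $E_i(P) = 0$ allows at most one value of $g_i(P)$.
This shows the following.
\begin{itemize}
\item[(a)] Given $g_1, \ldots, g_{i-1}$, the probability that $E_i(P) = 0$ is at most $q^{-h_T(P)}$.
\end{itemize}
Applying (a) for $i = 1, \ldots, N+1$, we obtain (2).

\vspace{2mm}
\noindent
\textbf{STEP 2.}\
Let $h$ be a positive integer. We call a closed point $P$ \textit{$h$-good} if $\theta(P) \ne 0$ and $h_T(P) \ge h$. We set
\[
B(\delta, j) := \sum_{i=0}^{\delta} \binom{j}{i} d^i q^{-(j-i)h}, \qquad B(-1, j) := 0.
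\]
In this step, we prove the following estimate.
\begin{itemize}
\item[(b)] Let $Y \subset \mathbb{A}^N$ be a closed subset whose irreducible components have dimension at most $\delta$
and total degree at most $D$.
Then $f'$ is singular at some $h$-good point of $Y$ with probability at most $D \cdot B(\delta, N+1)$.
\end{itemize}

Suppose that $g_1, \ldots, g_{N+1-j}$ are given, and let $V$ be an irreducible closed subset of dimension $\delta$.
We claim that the last $j$ of the polynomials $E_i$ have a common $h$-good zero on $V$
with probability at most $\deg V \cdot B(\delta, j)$.
Since $B$ is non-decreasing in $\delta$, the case $j = N+1$ gives (b).

We use induction on $j$. The case $j = 0$ holds because $B(\delta, 0) = 1$.
Let $j \ge 1$. We may assume that $V$ contains an $h$-good point.
By (a) at this point, $E_{N+2-j}$ vanishes identically on $V$ with probability at most $q^{-h}$.
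If it does not vanish identically, then the components of its zero locus on $V$ have dimension $\delta - 1$,
and their total degree is at most $d \deg V$.
By the induction hypothesis, the probability in question is at most
\[
\deg V \cdot \left( q^{-h} B(\delta, j-1) + d B(\delta - 1, j-1) \right) = \deg V \cdot B(\delta, j).
\]

\vspace{2mm}
\noindent
\textbf{STEP 3.}\
In this step, we treat the points with $h_T(P) \ge h^*$, where
\[
h^* := \lceil (N+1) \log_q (d+1) \rceil + 2N = O(N \log c).
\]
We apply (b) with $Y = \mathbb{A}^N$ and $h = h^*$.
The probability that $f'$ is singular at such a point is at most
\[
B(N, N+1) \le (d+1)^{N+1} q^{-h^*} \le q^{-2N}.
\]

\vspace{2mm}
\noindent
\textbf{STEP 4.}\
In this step, we treat the large points $P$ with $h_T(P) = h$ for a fixed $h < h^*$.
We cover them by a controlled number of closed subsets of dimension at most two.

If $h_j(P) = h_{j+1}(P)$, then the image of $A_{\le j}$ contains $1$ and is stable under multiplication by each $t_i$,
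so it is all of $\kappa(P)$.
Since $P$ is large, it follows that $h_0(P) < h_1(P) < \cdots < h_T(P)$.
Setting $u := \lfloor T/2 \rfloor$, we get
\begin{equation}\label{eq:gap}
h_u(P) \le h - u.
\end{equation}

Choose a maximal subset $I \subset \{ 1, \ldots, N \}$ such that no non-zero polynomial of degree at most $u$
in the variables $t_I := (t_i)_{i \in I}$ vanishes at $P$.
Then $\binom{u + \# I}{\# I} < h^*$.
Here $u$ grows linearly in $c$, while $h^* = O(c^2 \log c)$ by \eqref{eq:range}.
Hence $\# I \le 2$.

For $j \notin I$, we order the monomials of degree at most $u$ in $(t_I, t_j)$, in a way that does not depend on $P$.
Let $W_{I,j}$ be the span of the first $h - u + 1$ of them, or of all of them if there are fewer.
Then some non-zero $R_j \in W_{I,j}$ vanishes at $P$.
This follows from \eqref{eq:gap} in the first case, and from the maximality of $I$ in the second.

We regard $R_j$ as a polynomial in $t_j$ with coefficients in $k[t_I]$.
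By the choice of $I$, none of its non-zero coefficients vanishes at $P$.
Let $Y'$ be the common zero locus of the $R_j$ for $j \notin I$.
Then the fiber of the projection $Y' \to \mathbb{A}^I$ through $P$ is finite.
So every component of $Y'$ through $P$ has dimension at most two.
Let $Y$ be the union of the components of $Y'$ of dimension at most two.
It contains $P$, and its total degree is at most $u^N$ by B\'ezout's inequality \cite[Example 8.3.1]{Ful98}.

The set $Y$ is determined by $I$ and $(R_j)_{j \notin I}$.
Hence at most $N^2 q^{N(h-u+1)}$ such sets occur as $P$ varies.
We apply (b) to each of them with $\delta = 2$.
The probability that $f'$ is singular at a large point with $h_T(P) = h$ is then at most
\[
N^2 q^{N(h-u+1)} \cdot u^N \cdot 3 (N+1)^2 d^2 q^{-(N-1)h} = q^{-Nu + O(N \log c)}.
\]
Since $u$ grows linearly in $c$, the sum of these bounds over all $h < h^*$ is at most $q^{-2N}$ for large $c$.

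\vspace{2mm}
Finally, every large point satisfies $\theta_l(P) \ne 0$ for some $l$.
Adding the estimates of STEP 3 and STEP 4 over all $l$, we get the bound $2N q^{-2N} \le q^{-N}$. This proves (3).
\end{proof}

\section{Fano varieties with prescribed number of rational points}

\subsection{Construction of the equation}\label{subsection:equation}

We fix integers $m \ge 1$ and $s \ge 0$, a projective $k$-scheme $Z$,
and a positive multiple $L$ of $(s+1)! \, m p (q^m - 1)$.
For an integer $w > (s+1)L$ with $w \equiv 1 \pmod L$, we set
\[
w_j := w + jL \quad (0 \le j \le s+1), \qquad w' := w_{s+1}, \qquad c := w_0 \cdots w_s, \qquad d := c w'.
\]
All these integers are congruent to $1$ modulo $L$, so they are prime to $mp$.
The $w_j$ are pairwise coprime, because every prime factor of a difference of two of them divides $L$.

Let $b$ be an integer with $1 \le b \le w'$.
Let $v$ be a form of degree $w'$ in $b$ variables over $k$ that satisfies the following condition.
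\begin{itemize}
\item[$(\ast)$] For each divisor $e$ of $m$, the form $v$ has exactly $\# Z(k_e)$ zeros in $\mathbb{P}^{b-1}(k_e)$.
\end{itemize}
We set $a := (c-2) w' + b$ and use the notation of Subsection \ref{subsection:weighted}.
The integer $r$ of Lemma \ref{lem:weighted} is then
\begin{equation}\label{eq:index}
r = w_0 + \cdots + w_s + b - w'.
\end{equation}

\begin{prop}\label{prop:equation}
There exists an admissible $F_0 \in S_d$ such that
\begin{equation}\label{eq:count}
\# X_{F_0}(k_e) = \# \mathbb{P}^s(k_e) + q^{e(s+1)} \cdot \# Z(k_e)
\end{equation}
holds for every divisor $e$ of $m$.
\end{prop}

\begin{proof}
We divide $x_1, \ldots, x_a$ into $c-2$ blocks of size $w'$ and one block of size $b$.
Let $v_2, \ldots, v_{c-1}$ be the norm form $\mathrm{Nm}_{w'}$ evaluated on the first $c-2$ blocks,
and let $v_c$ be the form $v$ evaluated on the last block. We set
\[
G := \mathrm{Nm}_c (y_0 + \cdots + y_{s+1}, v_2, \ldots, v_c).
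\]
Let $e$ be a divisor of $m$. Neither norm form has a non-trivial zero over $k_e$.
Hence a point of $k_e^{N+1}$ is a zero of $G$ if and only if $\sum_j y_j = 0$,
the first $c-2$ blocks are zero, and $v_c = 0$.
By $(\ast)$, the number of these zeros is
\begin{equation}\label{eq:zeros}
q^{e(s+1)} \bigl( 1 + (q^e - 1) \cdot \# Z(k_e) \bigr).
\end{equation}

The polynomial $G$ is not homogeneous in $S$.
We make it homogeneous without changing its values on $k_m^{N+1}$. We can write
\[
G = (y_0 + \cdots + y_{s+1})^c + \sum_{|\alpha| < c} y^{\alpha} G_{\alpha}(x),
\]
where $G_{\alpha}$ is a form of degree $(c - |\alpha|) w' > 0$.
The weighted degree of $y^{\alpha} G_{\alpha}$ is $d - n_{\alpha}$, where
$n_{\alpha} := \sum_j \alpha_j (w' - w_j)$ is a non-negative multiple of $L$.
In each monomial of $G_{\alpha}$, we choose a variable $x_i$ that occurs in it, and we multiply the monomial by $x_i^{n_{\alpha}}$.
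Let $G'_{\alpha}$ be the resulting form. Then
\[
F_0 := \sum_j y_j^{d/w_j} + \sum_{|\alpha| < c} y^{\alpha} G'_{\alpha}(x)
\]
is an admissible element of $S_d$.

Since $q^m - 1$ divides $L$, we have $t^{i + L} = t^i$ for all $t \in k_m$ and $i \ge 1$.
Therefore $G'_{\alpha}$ and $G_{\alpha}$ define the same function over $k_m$.
For the same reason, both $(\sum_j y_j)^c$ and $\sum_j y_j^{d/w_j}$ define the function $\sum_j y_j$.
So $F_0$ and $G$ agree on $k_m^{N+1}$.
Now \eqref{eq:count} follows from \eqref{eq:zeros} and Lemma \ref{lem:weighted} (1).
\end{proof}

\subsection{Smoothing}

\begin{prop}\label{prop:smoothing}
Suppose that $w$ is sufficiently large in terms of $q$, $m$, $s$ and $Z$.
Then there exists an admissible $F \in S_d$ such that $F$ agrees with $F_0$ on $k_m^{N+1}$ and
$X_F \cap U_i$ is smooth for each $i$.
\end{prop}

\begin{proof}
Let $J \subset S_d$ be the space of forms that lie in $(x_1, \ldots, x_a)$ and vanish on $k_m^{N+1}$.
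We choose $F$ uniformly at random in $F_0 + J$. Every such $F$ is admissible and agrees with $F_0$ on $k_m^{N+1}$.

First, we check that Proposition \ref{prop:bertini} applies to $F/x_i^d$ on $U_i \simeq \mathbb{A}^N$.
The inequalities \eqref{eq:range} hold because $N = (c-2)w' + b + s + 1$ and $s + 1 \le w' \le 2w \le 2c$.
The polynomial $F/x_i^d$ has degree at most $d$ in the coordinates of $U_i$.
Let $g$ be a polynomial of degree at most $c-1$ in these coordinates that vanishes on $U_i(k_m)$.
Since $(c-1) w' < d$, the product $x_i^d g$ is an element of $S_d$ divisible by $x_i$.
It therefore vanishes at every point of $k_m^{N+1}$, whether or not $x_i$ is zero there.
So $x_i^d g \in J$, which gives the required invariance.

Next, we bound the probability that $X_F$ is singular at a closed point of $U := \bigcup_i U_i$.
There are three kinds of points.
\begin{itemize}
\item[(i)] \textit{Special points.}
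The special points lying on $X_F$ do not depend on $F$.
By \eqref{eq:count}, their number is bounded by a constant $C$ that depends only on $q$, $m$, $s$ and $Z$.
They contribute at most $C q^{-N}$.

\item[(ii)] \textit{Points that are small in some chart.}
Such a point has degree $e \ge 2$, and we have $\# U(k_e) \le q^{e(N+1)}/(q^e - 1)$.
Hence these points contribute at most
\[
\sum_{e \ge 2} \frac{q^{e(N+1)}}{e (q^e - 1)} \cdot q^{-e(N+1)} \le \sum_{e \ge 2} 2^{-e} = \frac{1}{2}.
\]

\item[(iii)] \textit{Points that are large in some chart.}
There are $a \le N$ charts, so these points contribute at most $N q^{-N}$.
\end{itemize}
Since $N \ge w$, the total is smaller than one for large $w$.
\end{proof}

\subsection{Converse to the rational point formula}

\begin{thm}\label{thm:converse}
Let $r$ and $m$ be positive integers, and let $Z$ be a projective $k$-scheme, possibly empty.
Then there exists a smooth Fano variety $X$ over $k$ with
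$\operatorname{Pic}(X_{\overline{k}}) = \mathbb{Z} H$ and $-K_X \sim rH$ such that
\[
\# X(k_e) = 1 + q^e \cdot \# Z(k_e)
\]
holds for every divisor $e$ of $m$.
In particular, the values of $\# X(k)$ on smooth Fano varieties of index $r$ are exactly
$1,\ 1+q,\ 1+2q, \ldots$.
\end{thm}

\begin{proof}
In Subsection \ref{subsection:equation}, we take $s = 0$, and we take $L$ so large that $Z$ embeds in $\mathbb{P}^L$.
We set $b := L + r$ and regard $Z$ as a closed subscheme of $\mathbb{P}^{b-1}$.
Note that $b$ does not depend on $w$.

Let $\Gamma \subset \mathbb{P}^{b-1}$ be the finite reduced subscheme formed by the closed points whose degree divides $m$.
For large $w$, we have $b \le w'$, and the restriction map
\[
H^0(\mathbb{P}^{b-1}, \mathcal{O}(w')) \to H^0(\Gamma, \mathcal{O}_{\Gamma}(w'))
\]
is surjective.
Hence there is a form $v$ of degree $w'$ whose zeros in $\Gamma$ are exactly the points of $\Gamma \cap Z$.
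This form satisfies $(\ast)$.

Let $F$ be given by Proposition \ref{prop:smoothing}, and set $X := X_F$ and $H := \mathcal{O}_X(1)$.
The right hand side of \eqref{eq:index} equals $b - L = r$.
By Lemma \ref{lem:weighted} (2), $X$ is a smooth Fano variety with
$\operatorname{Pic}(X_{\overline{k}}) = \mathbb{Z}H$ and $-K_X \sim rH$.
By Lemma \ref{lem:weighted} (1), $X$ and $X_{F_0}$ have the same number of $k_e$-points for every divisor $e$ of $m$.
This number is given by \eqref{eq:count}.

For the last assertion, we take $Z$ to be a finite set of $k$-rational points.
No other values occur, by Theorem \ref{thm:esnault}.
\end{proof}

\subsection{Optimality of the lower bound}

\begin{thm}\label{thm:sharp}
For every $s \ge 0$, there exist smooth Fano varieties $X_1, X_2, \ldots$ over $k$
with $\operatorname{Pic}((X_i)_{\overline{k}}) = \mathbb{Z} H_i$ and $-K_{X_i} \sim r_i H_i$ such that
\[
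\# X_i(k) = \# \mathbb{P}^s(k), \qquad r_i \to \infty, \qquad \frac{r_i}{\beta(X_i, H_i)} \to s+1.
\]
\end{thm}

\begin{proof}
In Subsection \ref{subsection:equation}, we take $m = 1$, $Z = \emptyset$, $b = w'$ and $v = \mathrm{Nm}_{w'}$.
For each large $w \equiv 1 \pmod L$, Proposition \ref{prop:smoothing} and Lemma \ref{lem:weighted} give
a smooth Fano variety $X$ whose geometric Picard group is generated by $H = \mathcal{O}_X(1)$.
By \eqref{eq:index} and \eqref{eq:count}, its index is $r = w_0 + \cdots + w_s$, and $\# X(k) = \# \mathbb{P}^s(k)$.

By the proof of Proposition \ref{prop:equation}, a non-trivial zero of the equation of $X$ in $k^{N+1}$
satisfies $x_1 = \cdots = x_a = 0$ and $y_0 + \cdots + y_{s+1} = 0$.
So one of $y_0, \ldots, y_s$ is non-zero there, and hence $\beta(X,H) \le w_s$.
Together with Theorem \ref{thm:fano}, this gives
\[
\frac{(s+1) w}{w + sL} \le \frac{r}{\beta(X,H)} \le s+1.
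\]
Letting $w$ tend to infinity with $L$ fixed, we obtain the required sequence.
\end{proof}

\end{document}
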